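\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand\sA{{\mathcal A}}
\newcommand\sE{{\mathcal E}}
\newcommand\sL{{\mathcal L}}
\newcommand\sO{{\mathcal O}}
\newcommand\tE{{\tilde{\mathcal E}}}
\newcommand\tQ{{\tilde Q}}
\newcommand\bC{{\mathbb C}}
\newcommand\bP{{\mathbb P}}
\newcommand\bQ{{\mathbb Q}}
\newcommand\bZ{{\mathbb Z}}
\newcommand\Hdg{{\rm Hdg}}
\newcommand\pr{{\rm pr}}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\newcommand\proof{{\noindent\bf Proof.\ }}
\newcommand\qed{{\hspace*{\fill}Q.E.D.\vskip12pt plus 1pt}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{note}[theorem]{Note}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}

\begin{document}
\title{Branched Coverings of Manifolds\\ with Picard Number One}
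\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

Let $f:X\to Y$ be a covering of degree $d$ of $n$-dimensional complex projective
manifolds, and let $\sE=(f_*\sO_X/\sO_Y)^*$ be its vector bundle, of rank $d-1$.
Over $Y=\bP_n$ there are three classical theorems on coverings of low degree. If
$d\le n+1$, some fiber of $f$ is a single point. If $d\le n$, then $X$ is
algebraically simply connected. Finally, $H^i(Y)\to H^i(X)$ is bijective for
$i\le n+1-d$. The first two were deduced by Gaffney and Lazarsfeld \cite{GL80} from
the connectedness theorem of \cite{FH79}, and the third by Lazarsfeld \cite{La80}
from the ampleness of $\sE$. Debarre found the analogues for simple abelian varieties
\cite{De95,De06}. For rational homogeneous manifolds of Picard number one, the
ramification theorem is due to Tu \cite{Tu13}; ampleness was proved in several cases by
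Manivel and Kim \cite{Ma97,KM99}, and in general in a recent preprint of Du and Fang
\cite{DF26}.

Peternell and Sommese \cite{PS00,PS04} asked how much of this survives over an
arbitrary manifold of Picard number one. Both classical tools break down. The
bundle $\sE$ need not be ample \cite[2.1]{PS04}, and for $Y\subset\bP_{n+c}$ the
connectedness theorem loses $c$ dimensions, so that it says nothing once $c\ge n$.
They observed that Lazarsfeld's theorem follows from $c_{d-1}(\sE)\ne0$ if
$h^{d-1,d-1}(Y)=1$. They obtained this non-vanishing for $d=3$ from Bogomolov's
inequality, expected it for all $d$ on Fano manifolds, and asked in general for the
positivity of the Chern classes of $\sE$ \cite[3.4, 3.6, 5.1]{PS04}.

We show here that homogeneity can be replaced by a condition on the size of the
branch divisor. Let $Y$ have Picard number one and let $H$ be ample. We write $b(f)$
for the least degree of the branch divisor of a covering $X_1\to Y$, $X_1\neq Y$,
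through which $f$ factors. We write $\tau(f)$ for the least $t\ge0$ such that
$\sE\la tH\ra$ is nef. The number $\tau(f)$ is bounded in terms of $Y$ and $H$ alone.

\medskip\noindent{\bf Theorem.} {\it There is a constant $C_d$, depending only on
$d$, such that the following holds whenever $b(f)>C_d\,\tau(f)$.
\begin{enumerate}
\item $c_k(\sE)\cdot H^{n-k}>0$ for all $k\le\min(n,d-1)$. If $d\le n+1$, then $f$
is totally ramified over a non-empty set of codimension at most $d-1$
{\rm(\ref{main})}.
\item If $d\le n$, then $\pi_1^{\rm alg}(X)\to\pi_1^{\rm alg}(Y)$ is an isomorphism
{\rm(\ref{pi1})}.
\item If $i\le n+1-d$, and if $h^{i,i}(Y)=1$ or $h^{d-1,d-1}(Y)=1$, then
$H^i(Y)\to H^i(X)$ is an isomorphism {\rm(\ref{barth})}.
\end{enumerate}}

The ranges are those of projective space, and there is no assumption on $K_Y$. For a
given $Y$, the primitive coverings of degree $d\le n+1$ which the theorem leaves out
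have branch divisors of bounded degree. We do not know whether they are true
exceptions. If $\sE$ is nef, the hypothesis only says that $f$ has no \'etale factor.
Statement (1) also holds for primitive coverings of every projective manifold, once the
branch divisor is sufficiently big (\ref{anyY}). The condition on the cohomology in
(3) cannot be omitted (\ref{example}). For the irregularity no size condition is
needed: $q(X)=q(Y)$ if $d\le n$ and $f$ has no \'etale factor (\ref{irr}). The case
$d=3$ of this is \cite[3.10]{PS04}.

The proof of the theorem is numerical. On a modification of the Galois closure, each
partition of the set of sheets defines a quotient bundle of $\sE$. In Section 2 we
bound $c_k(\sE\la tH\ra)$ from below by a product of determinants of such quotients.
The role of the connectedness theorem is taken by the Hodge index theorem for top
Chern classes \cite{BG71,RT23}. In Section 3 the symmetry under the Galois group shows
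that this product is as large as it can be, up to a factor depending only on $d$. This
uniformity allows us to remove the twist by $tH$. Section 4 contains the topological
consequences.

\tableofcontents

\section{Preliminaries}

\begin{notation}{\rm Manifolds are connected, and $H^i$ denotes rational
cohomology. Throughout, $f:X\to Y$ is a finite surjective map of degree $d\ge2$
between projective manifolds of dimension $n$. We put $r=d-1$, and $B\subset Y$ is the
reduced branch divisor. An {\it intermediate covering} is a normal variety $X_1$ with a
factorization $X\to X_1\to Y$ into finite surjective maps, where $\deg(X_1/Y)>1$. If
$X$ is the only one, $f$ is {\it primitive}.

For real divisor classes, $\alpha\le\beta$ means that $\beta-\alpha$ is
pseudo-effective. For real numbers, $x\preceq y$ means $x\le Cy$ with a positive
constant $C$ {\it depending only on $d$}. We use $\bQ$-twisted bundles $\sE\la N\ra$ as
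in \cite[6.2]{La04}, and we often omit pull-backs from the notation.}
\end{notation}

\begin{notation}\label{galois}{\rm Let $\pi_0:Z_0\to Y$ be the normalization of $Y$
in a Galois closure of $\bC(X)/\bC(Y)$, with group $G$. The $d$ morphisms
$p_1,\dots,p_d:Z_0\to X$ over $Y$ are the {\it sheets}. They are permuted transitively
by $G$, and for each $z$ the points $p_i(z)$ exhaust the fiber of $f$ over $\pi_0(z)$.
Intermediate coverings correspond to $G$-invariant partitions of the set of sheets
into at least two blocks. A {\it model} is a projective manifold $Z$ with a birational
morphism to $Z_0$; the map to $Y$ is denoted by $\pi$.

Decompose the $G$-module $U=\bC^d/\bC(1,\dots,1)$ into irreducible submodules $V_s$,
of dimensions $r_s$. The map $x\mapsto(p_i^*x)_i$ identifies $f_*\sO_X$ with
$(\pi_{0*}\sO_{Z_0}\otimes\bC^d)^G$. Hence $\sE=\bigoplus\sE_s$, where
$\sE_s^*=(\pi_{0*}\sO_{Z_0}\otimes V_s)^G$ has rank $r_s$. On $Z_0$, and on every
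model, we get injections $\iota_s:\sE_s^*\to V_s\otimes\sO$, which are bijective
over $Y\setminus B$. By means of their sum we regard $\sL=\pi^*\sE^*$ as a subsheaf of
$U\otimes\sO_Z$.

Dually, each $\sigma\in U^*=\{\sigma\in\bC^d:\sum\sigma_i=0\}$ defines a section
$x\mapsto\sum\sigma_ip_i^*x$ of $\pi^*\sE$. A function can take arbitrary values at the
points of a fiber. Therefore this section vanishes at $z$ if and only if $\sigma$ has
sum zero on every class of the equivalence relation $p_i(z)=p_j(z)$.}
\end{notation}

\begin{lemma}\label{inertia}
\begin{enumerate}
\item Let $B_1$ be the reduced branch divisor of an intermediate covering. At every
point of $\pi^{-1}(B_1)$ we have $p_i=p_j$ for two sheets lying in different blocks.
\item For each $s$ there is an intermediate covering with $B_1\le d!\,c_1(\sE_s)$.
\end{enumerate}
\end{lemma}

\proof The set $\pi_0^{-1}(B_1)$ is a union of prime divisors $\Gamma$. The inertia
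group of $\Gamma$ contains an element $g$ which permutes the blocks non-trivially.
Since $p_i=p_{gi}$ on $\Gamma$ for all $i$, we get (1).

Let $G_s$ be the kernel of the action on $V_s$. It is normal, and it is intransitive
because $U^{G_s}\neq0$. So its orbits define an intermediate covering. For $\Gamma$ and
$g$ as before we have $g\notin G_s$, and along $\Gamma$ the map $\iota_s$ takes values
in $V_s^g\ne V_s$. Hence the non-zero section $\det\iota_s$ of $\pi_0^*\det\sE_s$
vanishes on $\Gamma$. The multiplicity of $\Gamma$ in $\pi_0^*B_1$ is at most
$|G|\le d!$, and (2) follows. \qed

\begin{notation}\label{btau}{\rm Suppose that $\rho(Y)=1$ and fix an ample divisor
$H$. The degree of a divisor $D$ is defined by $D\equiv(\deg D)H$. We set
$$b(f)=\min\deg B_1,\qquad \tau(f)=\inf\{t>0:\sE\la tH\ra\hbox{ is nef}\},$$
the minimum being taken over all intermediate coverings. Thus $b(f)>0$ if and only if
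no intermediate covering is \'etale. We have $b(f)=\deg B$ if $f$ is primitive, or if
$B$ is irreducible and $b(f)>0$.}
\end{notation}

\begin{note}\label{reg}{\rm Let $Y$ be arbitrary and $A$ ample and spanned. By
Kodaira vanishing on $X$, the sheaf $f_*\omega_X\otimes A^{n+1}$ is $0$-regular, hence
spanned. So is its direct summand $\sE\otimes\omega_Y\otimes A^{n+1}$. If $\rho(Y)=1$,
we conclude that for all $f$
$$\tau(f)\le\deg(K_Y+(n+1)A).$$}
\end{note}

We shall use the following known inequalities.

\begin{theorem}\label{known} Let $Q$ be a nef $\bQ$-twisted bundle of rank $e\ge0$ on
a projective manifold, and let $\alpha,\beta,\gamma,\gamma_i$ be nef classes. In each
statement, $\Omega$ is a product of nef classes of complementary degree.
\begin{enumerate}
\item {\rm(\cite{BG71}, \cite[8.2.1]{La04})} $c_j(Q)\,\Omega\ge0$, and
$c_j(Q)\,\xi\,\Omega\ge0$ for every class $\xi\ge0$. In particular a product of nef
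classes is monotone in each factor.
\item {\rm(\cite[3.1]{RT23})} The bilinear form $c_e(Q)\,\xi\,\xi'\,\Omega$ on real
divisor classes has at most one positive eigenvalue.
\item {\rm(Siu, see \cite[2.2.15]{La04})} With $\Psi=\gamma_1\cdots\gamma_{m-1}$,
$$(\alpha^m\Omega)(\beta\,\Psi\,\Omega)\le
m\,(\alpha^{m-1}\beta\,\Omega)(\alpha\,\Psi\,\Omega).$$
\item {\rm(\cite{Po15}, \cite[5.B]{LX17})}
$(\gamma^m\Omega)(\alpha^j\beta^{m-j}\Omega)\le
\binom mj(\alpha^j\gamma^{m-j}\Omega)(\gamma^j\beta^{m-j}\Omega)$.
\end{enumerate}
\end{theorem}

These versions follow from the cited ones in the usual way: one perturbs $Q$ and the
nef classes to ample rational ones, and restricts to a general complete intersection
representing a multiple of $\Omega$.

\begin{note}\label{perp}{\rm Let $\la\,,\ra$ be a symmetric form with at most one
positive eigenvalue, and let $a=\la P,P\ra>0$. The form is negative semi-definite on
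$P^\perp$, so the Cauchy--Schwarz inequality holds there. If $\la\xi,\xi\ra\ge0$, the
orthogonal projection $\xi^\perp$ of $\xi$ to $P^\perp$ satisfies
$0\le-\la\xi^\perp,\xi^\perp\ra\le\la\xi,P\ra^2/a$.}
\end{note}

\section{Quotient bundles and partitions of the sheets}

In this section and the next, $Y$ is arbitrary unless stated otherwise. We fix an
ample $\bQ$-divisor $N$ on $Y$ such that $\tE=\sE\la N\ra$ is nef.

\begin{notation}{\rm For a linear subspace $W\subset U$ let
$\sL_W=\sL\cap(W\otimes\sO_Z)$. This defines a rational section of a Grassmann bundle
of $\sL$. After resolving it we may assume that $\sL_W$ is a subbundle of $\sL$, and
then its formation commutes with passing to a higher model. We always choose the model
in this way for the finitely many subspaces under discussion. The intersection numbers
below do not depend on the choice.

The bundle $Q_W=\sL_W^*$ is a quotient of $\pi^*\sE$, so $\tQ_W=Q_W\la N\ra$ is nef.
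Let $D_W$ be the effective divisor defined by the determinant of
$\sL_W\to W\otimes\sO_Z$. Then
$$K_W:=c_1(\tQ_W)=D_W+(\dim W)N$$
is nef. For $W\subset W'$, the bundle $Q_W$ is a quotient of $Q_{W'}$. The class
$E_s:=K_{V_s}=c_1(\sE_s\la N\ra)$ comes from $Y$.

If $\lambda$ is a partition of the set of sheets into $\ell$ blocks, the vectors which
are constant on the blocks give a subspace $W_\lambda\subset U$ of dimension
$\ell-1$. We write $Q_\lambda,D_\lambda,K_\lambda$ for the associated objects. A
{\it merger} of $\lambda$ is a partition obtained by uniting two of its blocks.}
\end{notation}

\begin{lemma}\label{div}
\begin{enumerate}
\item If $W\subset W'$, then $K_W\le K_{W'}$.
\item $K_{W+W'}\le K_W+K_{W'}$ for all $W,W'$.
\item $K_{\pr_sW}\le K_W$, where $\pr_s:U\to V_s$ is the projection.
\item $K_\lambda\le\sum_{\lambda'}(K_\lambda-K_{\lambda'})$, the sum being taken over
the mergers of $\lambda$.
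\end{enumerate}
\end{lemma}

\proof The corresponding inequalities hold for the dimensions, so it suffices to prove
them for the divisors $D_W$. Let $R$ be the local ring of a prime divisor on $Z$. Its
coefficient in $D_W$ is the length of $T_W=(W\otimes R)/\sL_W$. Now (1), (2) and (3)
follow from the injection $T_W\to T_{W'}$ and the surjections
$T_W\oplus T_{W'}\to T_{W+W'}$ and $T_W\to T_{\pr_sW}$.

For (4) we use the multiplication in $f_*\sO_X$. The stalk of $\pi^*f_*\sO_X$ is a
subalgebra of $R^d$. Its elements which are constant on the blocks of $\lambda$ form a
subalgebra $\sA_\lambda\subset R^\ell$, whose colength is the coefficient of
$D_\lambda$. Let $\lambda'$ unite the blocks $a$ and $b$. The map $x\mapsto x_a-x_b$ on
$\sA_\lambda$ has kernel $\sA_{\lambda'}$. Hence the colength $m_{ab}$ of its image in
$R$ is the coefficient of $D_\lambda-D_{\lambda'}$. A general $\bC$-linear combination
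$x$ of generators of $\sA_\lambda$ has ${\rm ord}(x_a-x_b)=m_{ab}$ for all $a<b$. By
Vandermonde's formula, $1,x,\dots,x^{\ell-1}$ span a submodule of $\sA_\lambda$ which
has colength $\sum_{a<b}m_{ab}$ in $R^\ell$. \qed

The next proposition is the main step.

\begin{proposition}\label{chain} Let $H$ be ample on $Y$ and $1\le k\le\min(n,r)$.
There is a complete flag $W_1\subset\dots\subset W_r=U$ such that, on $Z$,
$$\prod_{j\in J}K_{W_j}\cdot H^{n-k}\ \preceq\ c_k(\tE)\cdot H^{n-k}$$
for every subset $J\subset\{1,\dots,r\}$ with $k$ elements.
\end{proposition}

\proof (I) As in \cite{RT23}, we first turn $c_k$ into a top Chern class. Pull
everything back to $Z\times\bP_{r-k}$ and let $h$ be the hyperplane class of the second
factor. Put $Q'_\lambda=\tQ_\lambda\la h\ra$ and $K'_\lambda=c_1(Q'_\lambda)$. The
twisted bundles $Q'_\lambda$ are nef, and parts (1) and (4) of (\ref{div}) hold for the
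classes $K'_\lambda$.

We claim the following. Let $\lambda$ have $j+1\ge2$ blocks, put $K=K'_\lambda$, and
let $\Omega$ be a product of nef classes of degree complementary to $j$. Then
$\lambda$ has a merger $\lambda'$ with
$$c_{j-1}(Q'_{\lambda'})\,K\,\Omega\ \le\ 3\binom{j+1}2\,c_j(Q'_\lambda)\,\Omega .
\eqno(*)$$
Granting this, start with the partition into singletons and with $\Omega=H^{n-k}$.
Apply $(*)$ $r$ times, each time adding the factor $K$ to $\Omega$. We obtain a flag
with
$$\prod_{j=1}^r(K_{W_j}+jh)\cdot H^{n-k}\preceq c_r(\tE\la h\ra)\,H^{n-k}
=c_k(\tE)\,h^{r-k}H^{n-k}.$$
All terms in the expansion of the left hand side are non-negative, and the proposition
follows.

(II) We prove $(*)$. For $j=1$ it is clear, so let $j\ge2$. Choose the merger
$\lambda'$ for which the left hand side of $(*)$ is {\it minimal}. We may assume that
this minimum is positive. Put $c=c_j(Q'_\lambda)\Omega\ge0$. By (\ref{div})(4) and
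(\ref{known})(1) it is enough to show that
$$u:=c_{j-1}(Q'_{\lambda'})\,(K-K'_{\lambda''})\,\Omega\le 3c$$
for every merger $\lambda''$ of $\lambda$. If $\lambda''=\lambda'$, then $u=c$ by
Whitney's formula. Otherwise $W_{\lambda'}\cap W_{\lambda''}=W_\mu$ for a partition
$\mu$ with $j-1$ blocks. By (\ref{known})(2), the form
$$\la\xi,\xi'\ra=c_{j-2}(Q'_\mu)\,\xi\,\xi'\,\Omega$$
has at most one positive eigenvalue. Consider the pseudo-effective classes
$$P=K'_{\lambda'}-K'_\mu,\quad M=K-K'_{\lambda'},\quad
P'=K'_{\lambda''}-K'_\mu,\quad M'=K-K'_{\lambda''}.$$
They satisfy $P-P'=M'-M$. Whitney's formula gives
$$\la P,\xi\ra=c_{j-1}(Q'_{\lambda'})\,\xi\,\Omega,\qquad
\la P',\xi\ra=c_{j-1}(Q'_{\lambda''})\,\xi\,\Omega ,$$
and both are non-negative for $\xi\ge0$. Moreover $c=\la P,M\ra=\la P',M'\ra$ and
$u=\la P,M'\ra$. Set $a=\la P,P\ra$, $b=\la P,P'\ra$ and $a'=\la P',P'\ra$. These
numbers are non-negative, and
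$$u-c=a-b,\qquad c=\la P',M\ra+b-a'\ge b-a'.$$
If $a\le b$, we are done. So let $a>b$. Then $a>0$, and $a'\le b^2/a$ by the Hodge
index property. Hence
$$c\ \ge\ \frac ba\,(a-b)=\frac ba\,(u-c).$$
On the other hand, (\ref{perp}) applied to $P'$ and to $K$ gives
$$\la P',K\ra=\frac ba\la P,K\ra+\la P'^\perp,K^\perp\ra\le\frac{2b}a\la P,K\ra .$$
By the choice of $\lambda'$ we have $0<\la P,K\ra\le\la P',K\ra$. So $b/a\ge1/2$, and
therefore $u\le3c$. \qed

\section{Chern classes and total ramification}

We have to bound the products in (\ref{chain}) from below. A single class $K_W$ may be
far from big: in the example \cite[2.1]{PS04}, the ramification divisor is a pull-back
from $\bP_2$. The Galois group limits such degeneracies. The arguments which follow are
quantitative forms of two facts on nef classes, the submodularity of the numerical
dimension and the Hall--Rado criterion for a product to be non-zero; for these see
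Hu and Xiao \cite{HX22}.

Fix $H$ and $k$ as in (\ref{chain}). {\it In} (\ref{symm}) {\it and}
(\ref{estimate}), {\it every product of degree $k$ is understood to be multiplied by
$H^{n-k}$.}

\begin{lemma}\label{symm} Let $W\subset V_s$ be a subspace and let $i$ be an integer
with $1\le i\le k\dim W/r_s$. Then $E_s^k\preceq K_W^iE_s^{k-i}$.
\end{lemma}

\proof Write $V=V_s$ and $E=E_s$, and note that $E^k\ge N^k>0$. Put
$t=2^{-k-1}4^{-kr^2}$. For every subspace $W\subset V$ let
$$v(W)=(K_W+tE)^k/E^k\ \ge\ t^k.$$
Since $E$, $N$ and $H$ come from $Y$, we have $v(gW)=v(W)$ for $g\in G$.

Given $W$ and $W'$, put $\alpha=K_W+tE$, $\beta=K_{W'}+tE$ and
$\gamma=K_{W\cap W'}+tE$. By (\ref{div}) we have $\gamma\le\alpha$, $\gamma\le\beta$
and $K_{W+W'}+tE\le\alpha+\beta$. Thus (\ref{known})(4) gives
$(\gamma^k)(\alpha^j\beta^{k-j})\le\binom kj(\alpha^k)(\beta^k)$, and hence
$$v(W+W')\,v(W\cap W')\le4^k\,v(W)\,v(W').$$
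With $w=\dim W$ and $\kappa=\log4^k$ define
$$\varphi(W)=\log v(W)-k\Big(1-\frac w{r_s}\Big)\log t+\kappa\,w(r_s-w).$$
This function is bounded below, $\varphi(0)=0$ and $\varphi(V)>0$. Suppose that
$\varphi(W)<0$ for some $W$. Then $0\ne W\ne V$. Since $V$ is irreducible, there is a
translate $W'=gW\neq W$. The spaces $W+W'$ and $W\cap W'$ have dimensions $w\pm e$ with
$e\ge1$, so that
$$\varphi(W+W')+\varphi(W\cap W')\le2\varphi(W)+\kappa-2\kappa e^2
\le2\varphi(W)-\kappa .$$
On one of the two spaces $\varphi$ is therefore at most $\varphi(W)-\kappa/2$. This
step can be repeated indefinitely, which is absurd. Hence $\varphi\ge0$.

For $W$ and $i$ as in the statement we obtain
$v(W)\ge4^{-kr^2}t^{k-i}=2^{k+1}t^{k-i+1}$. Since $K_W\le E$, the numbers
$m_j=K_W^jE^{k-j}/E^k$ satisfy $1=m_0\ge m_1\ge\dots\ge m_k$. So
$$v(W)=\sum_j\binom kj t^{k-j}m_j\le2^k(t^{k-i+1}+m_i).$$
It follows that $m_i\ge t^{k-i+1}\ge t^k$. \qed

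\begin{proposition}\label{estimate} Suppose that there are a nef class $E$ on $Y$ and
real numbers $b_s\ge1$ and $\eta>0$ with
$$N\le\eta E,\qquad b_sE\le E_s\le d\cdot d!\cdot b_sE\quad\hbox{for all }s.$$
Then $c_k(\tE)>0$, and $c_{k-j}(\tE)\,N^j\preceq\eta^j\,c_k(\tE)$ for $1\le j\le k$.
\end{proposition}

\proof We compute on a model. Note that $E^k>0$.

(I) Let $k_s$ be integers with $0\le k_s\le r_s$ and $\sum k_s=k$. We show that
$$\prod_s b_s^{k_s}\cdot E^k\preceq c_k(\tE).\eqno(**)$$
Take the flag of (\ref{chain}). Choose linear coordinates on each $V_s$; together they
are coordinates on $U$. We can order them so that, for every $j$, the first $j$ are
independent on $W_j$. Then $\dim\pr_sW_j$ is at least the number of coordinates of
$V_s$ among the first $j$.

Let $J$ consist, for each $s$, of the positions of the last $k_s$ coordinates of $V_s$.
If $j$ is the $l$-th of these $k_s$ positions, we put
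$$F(j)=K_{\pr_sW_j}/b_s,\qquad\theta(j)=\frac l{k_s}
\le\frac{r_s-k_s+l}{r_s}\le\frac{\dim\pr_sW_j}{r_s}.$$
For any $\theta>0$, at most $\sum\theta k_s=\theta k$ of the numbers $\theta(j)$ are
$\le\theta$. So we can enumerate $J=\{j_1,\dots,j_k\}$ in such a way that
$\theta(j_i)\ge i/k$. Write $F_i=F(j_i)$. Our hypothesis and (\ref{symm}) give
$E^k\preceq F_i^iE^{k-i}$. Since $F_i\le d\cdot d!\,E$, we also have
$F_i^{i-1}E^{k-i+1}\preceq E^k$. Now (\ref{known})(3), with $m=i$, $\alpha=F_i$,
$\beta=E$ and $\Psi=F_1\cdots F_{i-1}$, yields
$$F_1\cdots F_{i-1}E^{k-i+1}\preceq F_1\cdots F_i\,E^{k-i}.$$
Hence $E^k\preceq F_1\cdots F_k$. By (\ref{div})(3) we have
$\prod b_s^{k_s}\cdot F_1\cdots F_k\le\prod_{j\in J}K_{W_j}$, and $(**)$ follows from
(\ref{chain}). In particular $c_k(\tE)>0$.

(II) Take a complete flag $(U_l)$ of $U$ refining
$V_1\subset V_1\oplus V_2\subset\cdots$. The differences $K_{U_l}-K_{U_{l-1}}$ are
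pseudo-effective, and the $r_s$ differences belonging to $V_s$ add up to $E_s$. So each
of them is $\le E_s$. For such an $l$ and any product $\Omega$ of nef classes, Whitney's
formula and (\ref{known})(1) give
$$c_m(\tQ_{U_l})\,\Omega\le c_m(\tQ_{U_{l-1}})\,\Omega
+c_{m-1}(\tQ_{U_{l-1}})\,E_s\,\Omega.$$
By induction, $c_{k-j}(\tE)N^j$ is bounded by a sum of at most $2^r$ terms
$\prod E_s^{m_s}\cdot N^j$, where $m_s\le r_s$ and $\sum m_s=k-j$. Since $k\le r$, we
can choose $k_s$ with $m_s\le k_s\le r_s$ and $\sum k_s=k$. The term in question is
then $\preceq\eta^j\prod b_s^{k_s}\cdot E^k$, and we conclude by $(**)$. \qed

Let $Y_k\subset Y$ be the closed set of points with at most $d-k$ preimages. Thus
$Y_{d-1}$ is the set over which $f$ is totally ramified.

\begin{theorem}\label{main} There is a constant $C_d$, depending only on $d$, with the
following property. If $\rho(Y)=1$ and $b(f)>C_d\,\tau(f)$, then for
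$1\le k\le\min(n,d-1)$ we have
$$c_k(\sE)\cdot H^{n-k}>0,\qquad Y_k\ne\emptyset,\qquad \dim Y_k\ge n-k.$$
\end{theorem}

\proof Choose a rational number $t$ with $\tau(f)<t<b(f)/C_d$ and put $N=tH$. The
classes $E_s$ are multiples of $H$, of degree at least $b(f)/d!$ by (\ref{inertia}).
Let $E$ be the smallest of them. Then (\ref{estimate}) applies with $\eta=d!/C_d$. In
$$c_k(\sE)\,H^{n-k}=\sum_{j=0}^k(-1)^j\binom{r-k+j}j\,c_{k-j}(\tE)\,N^jH^{n-k}$$
the positive term $j=0$ therefore exceeds the sum of the absolute values of the others,
if $C_d$ is large enough.

Let $z$ be a point over $Y\setminus Y_k$. By (\ref{galois}), the $\sigma\in U^*$ which
vanish at $z$ form a subspace of dimension at most $k-1$, and only finitely many
subspaces arise in this way. A general subspace of $U^*$ of dimension $r-k+1$ meets
each of them in $0$ only. It thus spans a trivial subbundle of $\pi^*\sE$ over
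$Y\setminus Y_k$. Consequently $c_k(\sE)\cdot S=0$ for every $k$-dimensional closed
subvariety $S\subset Y$ disjoint from $Y_k$. Hence $Y_k$ meets every $k$-dimensional
complete intersection of multiples of $H$. \qed

\begin{theorem}\label{anyY} There is a constant $C'_d$ with the following property.
Let $Y$ be any projective manifold and $N$ an ample $\bQ$-divisor such that
$\sE\la N\ra$ is nef, for example $N=K_Y+(n+2)A$ with $A$ very ample. If $f$ is
primitive and $B-C'_dN$ is pseudo-effective, then the conclusions of {\rm(\ref{main})}
hold for every ample $H$.
\end{theorem}

\proof By (\ref{inertia}) we have $B\le d!\,c_1(\sE_s)$ for all $s$. The discriminant
divisor has class $2c_1(\sE)$ and multiplicities at most $r$, so $2c_1(\sE)\le rB$.
Hence (\ref{estimate}) applies with $E=c_1(\tE)/(d\cdot d!)$, $b_s=1$ and
$\eta=d\,(d!)^2/C'_d$. Now argue as before. \qed

\section{Fundamental group and cohomology}

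In this section $\rho(Y)=1$. We enlarge the constant $C_d$ of (\ref{main}) once more.

\begin{theorem}\label{pi1} If $d\le n$ and $b(f)>C_d\,\tau(f)$, then
$\pi_1^{\rm alg}(X)\to\pi_1^{\rm alg}(Y)$ is an isomorphism.
\end{theorem}

\proof The map is onto because no intermediate covering is \'etale. We must show that
every connected finite \'etale covering $X'\to X$ comes from an \'etale covering of
$Y$. No constant below depends on $X'$.

(I) Let $Z_0'\to Y$ be the Galois closure of $X'\to Y$, with group $G'$ and sheets
$p'_a$, $a\in S$. It is \'etale over $Z_0$, being a compositum of \'etale coverings of
$Z_0$. For a model $Z$, the fiber product $Z'=Z\times_{Z_0}Z_0'$ is a projective
manifold birational to $Z_0'$. We pull everything back to $Z'$ and compute there. Let
$N=tH$ be as in the proof of (\ref{main}). Define $\delta>0$ and $\varepsilon$ by
$$\delta=c_r(\tE)\,N^{n-r},\qquad
\varepsilon\delta=\sum_{l=1}^rc_{r-l}(\tE)\,N^{n-r+l}.$$
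By (\ref{estimate}) we have $\varepsilon\preceq1/C_d$.

For $0\ne\sigma\in U^*$ put $Q_\sigma=Q_{\ker\sigma}$ and
$M_\sigma=D_U-D_{\ker\sigma}$. We have an exact sequence of bundles
$$0\to\sO(M_\sigma)\to\sE\to Q_\sigma\to0,$$
and $\sigma$ is a section of the subbundle, with zero divisor $M_\sigma$. For an
effective divisor $F$ contained in $M_\sigma$ let
$$m_\sigma(F)=c_{r-1}(\tQ_\sigma)\,F\,N^{n-r}\ \ge 0.$$
We have $c(\tE)=c(\tQ_\sigma)(1+M_\sigma+N)$ and
$c_{r-1}(Q_\sigma)=\sum_l(-N)^lc_{r-1-l}(\tQ_\sigma)$. Together with
(\ref{known})(1) this gives
$$m_\sigma(M_\sigma)\ge(1-\varepsilon)\delta,\qquad
|\,m_\sigma(F)-c_{r-1}(Q_\sigma)\,F\,N^{n-r}|\le\varepsilon\delta.\eqno(1)$$

If $\sigma=\sigma_{ij}$ is the difference of the $i$-th and $j$-th unit vectors, we
write $Q_{ij},M_{ij},m_{ij}$. By (\ref{galois}) the support of $M_{ij}$ is the set
$\{p_i=p_j\}$. Let $S_i\subset S$ be the set of sheets lying over $p_i$. They trivialize
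the \'etale covering $p_i^*X'$. So at a point $z$ of $M_{ij}$, the relation
$p'_a(z)=p'_b(z)$ is a bijection $S_i\to S_j$. We call it the {\it label} of $z$. It is
locally constant on $M_{ij}$.

(II) Call the pair $\{i,j\}$ {\it good} if
$c_r(\tE)\,M_{ij}\,N^{n-r-1}\ge(d^2+1)\delta$. The good pairs are the edges of a
$G$-invariant graph on $\{1,\dots,d\}$. We claim that it is connected. Otherwise its
components define an intermediate covering, with branch divisor $B_1\ge C_dN$. By the
projection formula, a component of the pull-back of $B_1$ contributes to
$c_r(\tE)B_1N^{n-r-1}$ only if it dominates a divisor in $Y$. It then has multiplicity
at most $d!$. By (\ref{inertia}) it lies in some $M_{ij}$ with $\{i,j\}$ not good.
Hence $C_d\,\delta\le d!\binom d2(d^2+1)\delta$, which is false for large $C_d$.

(III) Let $\{i,j\}$ be good and write $M=M_{ij}$. The form
$$\la\xi,\xi'\ra=c_{r-1}(\tQ_{ij})\,\xi\,\xi'\,N^{n-r-1}$$
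has at most one positive eigenvalue, and
$\la M+N,\xi\ra=c_r(\tE)\,\xi\,N^{n-r-1}$. Thus $\la M,N\ra\le\delta$ and
$\la M,M\ra\ge d^2\delta$. Decompose $M$ according to the labels. The pieces are
disjoint, hence orthogonal. So exactly one piece $P$ has positive square, and
$\la P,P\ra\ge d^2\delta$. Let $\phi_{ij}$ be its label, and put $F_{ij}=M-P$. Then
$F_{ij}\in P^\perp$ and
$$-\la F_{ij},F_{ij}\ra=\la N,F_{ij}\ra-\la M+N,F_{ij}\ra\le\la N,F_{ij}\ra.$$
By (\ref{perp}) we have
$-\la N^\perp,N^\perp\ra\le\delta^2/\la P,P\ra\le\delta/d^2$. The Cauchy--Schwarz
inequality gives $\la N,F_{ij}\ra^2\le\la N,F_{ij}\ra\,\delta/d^2$, that is,
$$m_{ij}(F_{ij})\le\delta/d^2.\eqno(2)$$
The squares of the pieces do not depend on the model. So, by uniqueness, the system
$(\phi_{ij})$ is $G'$-equivariant. The partition $\Pi$ of $S$ generated by the relations
$a\sim\phi_{ij}(a)$ is therefore $G'$-invariant. By (II), each block of $\Pi$ meets
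every $S_i$.

(IV) Call $\sigma\in U^*$ general if no non-empty proper subset of its entries has
sum zero, and fix such a $\sigma$. The support of $M_\sigma$ is the preimage of
$Y_{d-1}$, which lies in every $M_{ij}$. For a good pair let $F'_{ij}$ be the part of
$M_\sigma$ supported in $F_{ij}$.

Join $\sigma$ to $\sigma_{ij}$ by a path in $U^*$ all of whose points, except possibly
the last, are general. This is a homotopy of sections without zeros outside $M_{ij}$.
So the two sections have the same localized Euler class in
$H^{2r}(Z',Z'\setminus M_{ij})$. These classes are $c_{r-1}(Q_\sigma)[M_\sigma]$ and
$c_{r-1}(Q_{ij})[M_{ij}]$. The group is a direct sum over the connected components of
$M_{ij}$. Taking those in $F_{ij}$, we find
$$c_{r-1}(Q_\sigma)\,F'_{ij}=c_{r-1}(Q_{ij})\,F_{ij}.$$
By (1) and (2) it follows that $m_\sigma(F'_{ij})\le(d^{-2}+2\varepsilon)\delta$. Let
$T$ be the part of $M_\sigma$ which lies in none of the $F_{ij}$. There are fewer than
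$d^2/2$ good pairs, so for large $C_d$
$$m_\sigma(T)\ge\big(1-\varepsilon-\tfrac12-d^2\varepsilon\big)\delta>0.$$
Since $n-r\ge1$, the image of $T$ in $Y$ contains a curve.

(V) Let $z\in T$. Each class of the relation $p'_a(z)=p'_b(z)$ contains exactly one
element of every $S_i$. The labels of $z$ for the good pairs are the $\phi_{ij}$, so
each block of $\Pi$ is contained in a class. Hence the classes are the blocks of
$\Pi$. In particular the equivariant map $S\to\{1,\dots,d\}\times\Pi$ is bijective.

Let $Y'\to Y$ be the normal covering whose sheets are the blocks of $\Pi$. It is
\'etale outside $B$. A component $B_0$ of $B$ is ample, so some $z\in T$ lies over
$B_0$. The image of $z$ in $Z_0'$ lies on a prime divisor over $B_0$. If $g$ belongs to
the inertia group of this divisor, then $p'_{ga}(z)=p'_a(z)$ for all $a$. So $g$
preserves each block of $\Pi$, and $Y'$ is unramified over the generic point of $B_0$.
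By purity of the branch locus, $Y'\to Y$ is \'etale. The bijection above shows that
$X'=X\times_YY'$. \qed

We turn to cohomology. Let $\Hdg^j(Y)=H^{2j}(Y)\cap H^{j,j}(Y)$ be the space of Hodge
classes.

\begin{theorem}\label{barth} Suppose that $b(f)>C_d\,\tau(f)$, and let
$0\le i\le n+1-d$. Then $f^*:H^i(Y)\to H^i(X)$ is an isomorphism in each of the
following cases:
\begin{enumerate}
\item $\Hdg^i(Y)$ or $\Hdg^{d-1}(Y)$ is one-dimensional;
\item the product of any two non-zero elements of $\Hdg^i(Y)$ and $\Hdg^{d-1}(Y)$ is
non-zero.
\end{enumerate}
\end{theorem}

\proof The map $f_*:H^*(X)\to H^*(Y)$ is induced by the trace $f_*\bQ_X\to\bQ_Y$. Let
$\Lambda^*$ be its kernel. Then $H^*(X)=f^*H^*(Y)\oplus\Lambda^*$ is an orthogonal
decomposition into $H^*(Y)$-modules and Hodge substructures.

The starting point, which goes back to \cite{La80}, is that $c_r(\sE)\cdot\Lambda^*=0$.
Indeed, the kernel of the trace has zero stalks on $Y_{d-1}$, so a class in $\Lambda^*$
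vanishes on a neighborhood of $f^{-1}(Y_{d-1})$. Outside $f^{-1}(Y_{d-1})$, the
evaluation of functions of trace zero is a nowhere vanishing section of $f^*\sE$, so
$c_r(\sE)$ vanishes there.

Suppose that $\Lambda^i\neq0$. By the hard Lefschetz theorem on $X$, the pairing
$\int_X\alpha\,\beta\,H^{n-i}$ is non-degenerate on $\Lambda^i$. Let $(\alpha_\nu)$ and
$(\alpha_\nu^\vee)$ be dual bases, and put
$$P=f_*\sum_\nu\alpha_\nu\,\alpha_\nu^\vee\ \in H^{2i}(Y).$$
This class can be computed with any complex basis, for example with one adapted to the
Hodge decomposition. Hence $P\in\Hdg^i(Y)$. We have
$$P\cdot H^{n-i}=\dim\Lambda^i\ne0,\qquad c_r(\sE)\cdot H^{n-r}\neq0,\qquad
P\cdot c_r(\sE)=0,$$
the second statement by (\ref{main}). This contradicts (2). In case (1), one of the two
classes is a non-zero multiple of a power of $H$. Since $i+r\le n$, the other class then
has degree zero, which is again a contradiction. \qed

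Condition (2) holds, for example, for complete intersections in Grassmannians, in the
range of degrees where their cohomology is a polynomial ring. For complete
intersections in projective space, of any codimension, we obtain the following.

\begin{corollary} Let $Y\subset\bP_{n+c}$ be a smooth complete intersection of
dimension $n\ge3$ and of type $(e_1,\dots,e_c)$. Let $H$ be the hyperplane class, and
suppose that $b(f)>C_d\sum(e_j-1)$.
\begin{enumerate}
\item If $d\le n$, then $X$ is algebraically simply connected.
\item $H^i(Y)\to H^i(X)$ is an isomorphism for $i\le n+1-d$, except possibly when
$i=d-1=n/2$ and $Y$ carries a non-zero primitive Hodge class of degree $n$.
\end{enumerate}
\end{corollary}

\proof By (\ref{reg}) we have $\tau(f)\le\sum(e_j-1)$. By the Lefschetz theorems, $Y$ is
simply connected and $H^{2j}(Y)=\bQ H^j$ for $2j\ne n$. Now apply (\ref{pi1}) and
(\ref{barth}). \qed

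The condition $b_2(Y)=1$ alone does not suffice in (\ref{barth}).

\begin{example}\label{example}{\rm Let $m\ge3$, and let $\theta$ be a linear
involution of $\bP_{2m+1}$ whose fixed set consists of two $m$-planes. The intersection
$M$ of $m+1$ general invariant quadrics is a smooth $m$-fold on which $\theta$ acts
freely. Take a double covering of $M/\theta$ branched along a smooth, sufficiently ample
divisor, and let $M'\to M$ be its pull-back. Then $\theta$ acts freely on $M'$, and
$H^m(M')/H^m(M)$ has non-zero $\theta$-invariants.

The map $(x,y)\mapsto(y,\theta x)$ generates a free action of $\bZ/4$ on $M\times M$ and
on $M'\times M'$. Let $f:X\to Y$ be the induced map of the quotients. Here $d=4$,
$n=2m$ and $b_2(Y)=1$. The divisor $B$ is irreducible and there are totally ramified
points. So $b(f)=\deg B$, and this can be made arbitrarily large with $Y$ fixed. By the
K\"unneth formula $b_m(X)>b_m(Y)$, although $m\le n+1-d$.}
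\end{example}

In degree one a different argument applies to all coverings.

\begin{theorem}\label{irr} If $d\le n$ and no intermediate covering is \'etale, then
$q(X)=q(Y)$.
\end{theorem}

\proof Otherwise there is a holomorphic $1$-form $\alpha\neq0$ on $X$ with trace zero.
On a model $Z$, the forms $\alpha_i=p_i^*\alpha$ have sum zero. Let $m$ be maximal such
that some $m$-fold wedge product of the $\alpha_i$ is non-zero. Then $1\le m\le d-1<n$.
The closed form $\Theta=(\sqrt{-1}\sum\alpha_i\wedge\bar\alpha_i)^m$ is semi-positive
and non-zero, hence $\Theta\cdot\pi^*H^{n-m}>0$.

The relation $\alpha_i=\alpha_j$ defines a $G$-invariant partition with at least two
blocks. Let $B_1\neq0$ be the branch divisor of the corresponding intermediate covering,
and let $\Gamma$ be a component of $\pi^*B_1$. By (\ref{inertia}) we have $p_i=p_j$ on
$\Gamma$ for some $i,j$ with $\beta:=\alpha_i-\alpha_j\ne0$. The closed form $\beta$
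restricts to zero on $\Gamma$. Near a general point of $\Gamma$ we can therefore write
$\beta={\rm d}(w^e)$, where $w$ is a local equation of $\Gamma$ and $e\ge1$.

Let $\omega$ be an $m$-fold wedge product of the $\alpha_l$. By the maximality of $m$ we
have $\beta\wedge\omega=0$, hence ${\rm d}w\wedge\omega=0$. So $\omega$ is divisible by
${\rm d}w$ and restricts to zero on $\Gamma$. Thus $\Theta$ restricts to zero on every
$\Gamma$, and $\Theta\cdot\pi^*B_1\cdot\pi^*H^{n-m-1}=0$. This is impossible, because
$B_1$ is numerically a positive multiple of $H$. \qed

The bound $d\le n$ in (\ref{pi1}) and (\ref{irr}) is sharp. The universal divisor of a
complete linear system of degree $n+1$ on an elliptic curve is a covering of $\bP_n$ of
degree $n+1$, and it has irregularity $1$.

\section{Open problems}

\begin{problem} Let $\rho(Y)=1$. Do {\rm(\ref{main})}, {\rm(\ref{pi1})} and
{\rm(\ref{barth})} hold as soon as $b(f)>0$?
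\end{problem}

Our results give a positive answer whenever $\sE$ is nef. Whether $\sE$ is always nef is
the first question in \cite[5.1]{PS04}. The constant $C_d$ can be read off from the
proofs, but it is very large.

\begin{problem} Can the conditions on Hodge classes in {\rm(\ref{barth})} be dropped
if $Y$ is simply connected, or if $i=2$?
\end{problem}

In (\ref{example}) we have $\pi_1(Y)=\bZ/4$ and $i\ge3$.

\begin{problem} Let $d>n+1$ and $b(f)>C_d\,\tau(f)$. Is there a point of $X$ at which
$n+1$ sheets come together?
\end{problem}

For $Y=\bP_n$ this is true by \cite{GL80}. Theorem \ref{main} gives a fiber with at most
$d-n$ points, but it does not say how the ramification is distributed among them.

\begin{thebibliography}{999999}

\bibitem[BG71]{BG71} Bloch, S.; Gieseker, D.: The positivity of the Chern classes of an
ample vector bundle. Invent. Math. 12, 112--117 (1971)

\bibitem[De95]{De95} Debarre, O.: Th\'eor\`emes de connexit\'e et vari\'et\'es
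ab\'eliennes. Amer. J. Math. 117, 787--805 (1995)

\bibitem[De06]{De06} Debarre, O.: On coverings of simple abelian varieties. Bull. Soc.
Math. France 134, 253--260 (2006)

\bibitem[DF26]{DF26} Du, R.; Fang, X.: Debarre's ampleness conjecture for rational
homogeneous spaces. arXiv:2612.41786

\bibitem[FH79]{FH79} Fulton, W.; Hansen, J.: A connectedness theorem for projective
varieties, with applications to intersections and singularities of mappings. Ann. of
Math. 110, 159--166 (1979)

\bibitem[GL80]{GL80} Gaffney, T.; Lazarsfeld, R.: On the ramification of branched
coverings of $\bP^n$. Invent. Math. 59, 53--58 (1980)

\bibitem[HX22]{HX22} Hu, J.; Xiao, J.: Hard Lefschetz properties, complete
intersections and numerical dimensions. arXiv:2212.13548

\bibitem[KM99]{KM99} Kim, M.; Manivel, L.: On branched coverings of some homogeneous
spaces. Topology 38, 1141--1160 (1999)

\bibitem[La80]{La80} Lazarsfeld, R.: A Barth-type theorem for branched coverings of
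projective space. Math. Ann. 249, 153--162 (1980)

\bibitem[La04]{La04} Lazarsfeld, R.: Positivity in algebraic geometry I, II. Springer
2004

\bibitem[LX17]{LX17} Lehmann, B.; Xiao, J.: Correspondences between convex geometry and
complex geometry. \'Epijournal G\'eom. Alg\'ebrique 1 (2017); arXiv:1607.06161

\bibitem[Ma97]{Ma97} Manivel, L.: Vanishing theorems for ample vector bundles. Invent.
Math. 127, 401--416 (1997)

\bibitem[Po15]{Po15} Popovici, D.: Volume and self-intersection of differences of two
nef classes. arXiv:1505.03457

\bibitem[PS00]{PS00} Peternell, T.; Sommese, A.J.: Ample vector bundles and branched
coverings. Comm. Algebra 28, 5573--5597 (2000)

\bibitem[PS04]{PS04} Peternell, T.; Sommese, A.J.: Ample vector bundles and branched
coverings, II. The Fano Conference, 625--645, Torino 2004; arXiv:math/0211220

\bibitem[RT23]{RT23} Ross, J.; Toma, M.: Hodge--Riemann bilinear relations for Schur
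classes of ample vector bundles. Ann. Sci. \'Ec. Norm. Sup\'er. 56 (2023);
arXiv:1905.13636

\bibitem[Tu13]{Tu13} Tu, Y.-C.: Higher ramification loci over homogeneous spaces.
arXiv:1310.5657

\end{thebibliography}
\end{document}
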